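\documentclass[11pt]{article}
\usepackage{amssymb, amsfonts, amsthm, amsmath}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\def\img{\mathrm{Im}}
\def\tr{\mathrm{Tr}}
\def\ric{\mathrm{Ric}}
\def\vol{\mathrm{vol}}
\def\zz{\mathbb{Z}}
\def\rr{\mathbb{R}}
\def\clh{\mathcal{H}}
\def\cll{\mathcal{L}}
\def\clo{\mathcal{O}}
\def\clv{\mathcal{V}}
\def\p{\partial}
\def\ud{\mathrm{d}}

\begin{document}

\title{The Hessian geometry of unstable 3-forms via two closed coframes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of Fei's structure theorem for the unstable 3-forms that occur as limits of Calabi-Yau structures in real dimension six. The dual Hessian structures, the Monge-Amp\`ere equation and the semi-flatness of torus fibrations are all read off from two closed coframes on the leaves of a Lagrangian foliation. We also correct two statements that accompany the theorem.
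\end{abstract}

\section{Introduction}

By the work of Hitchin \cite{hitchin2000}, the complex structure of a Calabi-Yau 3-fold is determined by the real part of its holomorphic volume form. Fei \cite{fei2025} (see also the earlier preprint \cite{fei2024}) proposed to approach the SYZ conjecture \cite{syz} by letting this real 3-form degenerate on a fixed symplectic manifold. The limits in question are the $F$-harmonic 3-forms in the orbit $\clo_0^+$, whose definition is recalled below. The main theorem of \cite{fei2025}, stated there as Proposition 4.6 and Theorems 5.1 and 5.3, attaches to such a form a Lagrangian foliation whose leaves carry two dual Hessian structures, with potentials solving the real Monge-Amp\`ere equation. If the foliation is a torus fibration, then its fibers are flat \cite[Theorem 5.4]{fei2025}.

Fei's proof, the only one we know of, has two substantial ingredients. The affine structure rests on an identity for the Nijenhuis tensor of Hitchin's endomorphism \cite[Theorem 3.3]{fei2025}, whose derivation takes several pages. The flatness of the fibers rests on a curvature formula and on the theorem of Schoen-Yau and Gromov-Lawson about scalar curvature on tori.

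In this paper, we prove the same results without either ingredient. We multiply the symplectic form and the 3-form by closed transverse forms and divide by the transverse volume form. This produces two coframes $\alpha$ and $\beta$ on each leaf, and they are closed by construction. Linear algebra shows that $\sum\alpha^i\otimes\beta^i$ is twice the metric and that the two coframes have the same volume form. These two facts are the Hessian property and the Monge-Amp\`ere equation. Both coframes are also harmonic, so on a torus fiber they differ by a constant matrix, which is semi-flatness. The only tools needed are the Frobenius theorem, the Poincar\'e lemma, integration by parts and $b_1(T^3)=3$. The Nijenhuis tensor vanishes as a corollary.

Several of the ideas have earlier sources. The coframe $\alpha$ gives Weinstein's affine structure on a Lagrangian leaf \cite{weinstein1971}. Fei observes that the foliation needs only $\ud F=0$, and exhibits the frame dual to $\beta$, up to a constant, after proving the theorem \cite[Remarks 3.5 and 5.2]{fei2025}. The integrability of 3-forms of this type in the absence of a symplectic form was studied by Van\v{z}ura \cite{vanzura2001}. Proving integrability by wedging with a closed decomposable form, and describing a Monge-Amp\`ere metric by two coordinate systems, are devices found in Hitchin's paper \cite[Sections 2 and 5]{hitchin1997}. It is also well known that such coordinates are harmonic. Our contribution is to obtain both coordinate systems directly from the given closed forms.

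For completeness we treat the remaining theorems of \cite[Section 5]{fei2025} as well. Two assertions made there are false in the stated generality. A compact leaf is always flat, but it need not be a torus, contrary to \cite[Theorem 5.4]{fei2025}. The $L^2$-metric on the base of a torus fibration need not be Hessian in the action coordinates, contrary to \cite[Theorem 5.9]{fei2025}. We give counterexamples to both and prove corrected statements. The results of \cite[Section 3]{fei2025} for other orbits are neither used nor reproved.

The plan of the paper is the following. Section 2 contains the linear algebra. In Section 3, we construct the foliation and the two coframes. Section 4 opens with the main results, Theorems \ref{structure} and \ref{semiflat}, and then turns to general compact leaves and to the base. The two counterexamples are in Section 5.

\section{Three-forms in the orbit $\clo_0^+$}

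In this section, we fix notation and compute the tensors attached to a 3-form in $\clo_0^+$. The normalizations are those of \cite{fei2025}.

For a column $\theta=(\theta^1,\theta^2,\theta^3)^T$ of 1-forms, we write
\[\theta^{123}=\theta^1\wedge\theta^2\wedge\theta^3,\qquad \widehat\theta=(\theta^2\wedge\theta^3,\ \theta^3\wedge\theta^1,\ \theta^1\wedge\theta^2)^T.\]
If $P\in\mathrm{SL}(3,\rr)$ and $P^{-T}$ is its inverse transpose, then Cramer's rule gives
\begin{equation}\label{cramer}
(P\theta)^{123}=\theta^{123},\qquad\widehat{P\theta}=P^{-T}\,\widehat\theta.
\end{equation}

Let $(V,\omega)$ be a 6-dimensional symplectic vector space. A 3-form $\varphi$ on $V$ determines an endomorphism $K$ and a 3-form $F$ by
\[\iota_{Kv}\frac{\omega^3}{3!}=-\iota_v\varphi\wedge\varphi,\qquad F(v_1,v_2,v_3)=-2\varphi(Kv_1,v_2,v_3).\]

\begin{dfn}
The form $\varphi$ lies in the orbit $\clo_0^+$ if $V^*$ has a basis $a^1,a^2,a^3,b^1,b^2,b^3$ such that
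\begin{equation}\label{normal}
\omega=\sum a^i\wedge b^i,\qquad\varphi=\sum a^i\wedge\widehat b^{\,i}.
\end{equation}
\end{dfn}

\begin{lemma}\label{linear}
In such a basis, $a^i\circ K=-2b^i$, $b^i\circ K=0$ and $F=4b^{123}$.
\end{lemma}
\begin{proof}
Let $e_i,f_i$ be the basis dual to $a^i,b^i$. Every term of $\iota_{e_i}\varphi\wedge\varphi$ has four factors from $b$, so $Ke_i=0$. Next,
\[\iota_{f_1}\varphi\wedge\varphi=(a^2\wedge b^3-a^3\wedge b^2)\wedge\varphi=2\,b^1\wedge a^2\wedge b^2\wedge a^3\wedge b^3=2\,\iota_{e_1}\frac{\omega^3}{3!}.\]
By cyclic symmetry $Kf_i=-2e_i$ for all $i$. Hence $F=4\sum b^i\otimes\widehat b^{\,i}=4b^{123}$.
\end{proof}

Thus $\cll:=\ker K=\img\,K=\ker F$ is the Lagrangian subspace $\{b=0\}$. The spaces $V/\cll$ and $\cll$ carry the positive definite metrics
\begin{equation}\label{metrics}
q:=\omega(\cdot,K\cdot)=2\sum b^i\otimes b^i,\qquad g:=\omega(K^{-1}\cdot,\cdot)=\frac12\sum a^i\otimes a^i
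\end{equation}
respectively, where $K^{-1}$ denotes any preimage. We orient $V/\cll$ by $F$, and $\cll$ by the isomorphism $K:V/\cll\to\cll$. Then $\vol_q=F/\sqrt2$ and $\vol_g=-2^{-3/2}a^{123}$.

\section{Integrability and the two coframes}

In the rest of the paper, $(M,\omega)$ is a symplectic 6-manifold and $\varphi$ is a smooth 3-form that lies in $\clo_0^+$ at every point. We assume that $\varphi$ is \emph{$F$-harmonic}, which means that $\ud\varphi=\ud F=0$. We put $\nu=F/4$.

\begin{prop}\label{foliation}
The distribution $\cll$ is tangent to a Lagrangian foliation. Every point lies in a chart $(t^1,t^2,t^3,y^1,y^2,y^3)$ in which the leaves are $\{y=\mathrm{const}\}$ and $\nu=\ud y^1\wedge\ud y^2\wedge\ud y^3$.
\end{prop}
\begin{proof}
For sections $X,Y$ of $\cll=\ker\nu$ we have $0=\ud\nu(X,Y,\cdot,\cdot)=-\nu([X,Y],\cdot,\cdot)$, so the Frobenius theorem applies. In a foliation chart $\nu=\rho\,\ud y^1\wedge\ud y^2\wedge\ud y^3$ with $\rho\neq0$, and $\rho$ depends only on $y$ because $\ud\nu=0$. Now replace $y^1$ by $\int\rho\,\ud y^1$.
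\end{proof}

In such a chart, wedging a form with $\nu$ deletes exactly the terms that contain some $\ud y^i$. Hence $\eta\wedge\nu=0$ if and only if $\eta$ restricts to zero on the leaves. By (\ref{normal}), every term of $\omega$ contains at least one of the $\ud y^i$, and every term of $\varphi$ contains at least two. We can therefore define smooth 1-forms $\alpha^i$ and $\beta^i$ along the leaves by
\begin{equation}\label{def}
\omega\wedge\widehat{\ud y}^{\,i}=\alpha^i\wedge\nu,\qquad\varphi\wedge\ud y^i=\beta^i\wedge\nu.
\end{equation}
They depend on the functions $y$ but not on the functions $t$.

\begin{lemma}\label{key}
On each leaf, $\alpha$ and $\beta$ are coframes of closed 1-forms, and
\begin{gather}
2g=\sum\alpha^i\otimes\beta^i,\qquad\alpha^{123}=\beta^{123}=-2^{3/2}\,\vol_g,\label{pair}\\
*\alpha=\widehat\beta,\qquad *\beta=\widehat\alpha,\label{star}
\end{gather}
where $*$ is the Hodge star of the metric $2g$ with volume form $\alpha^{123}$. Moreover, for $Y\in\cll$ and $Z\in TM$,
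\begin{equation}\label{contract}
\omega(Y,Z)=\sum\alpha^i(Y)\,\ud y^i(Z),\qquad\beta^i(KZ)=-2\,\ud y^i(Z).
\end{equation}
\end{lemma}
\begin{proof}
The left sides of (\ref{def}) are closed. Hence $\ud\alpha^i\wedge\nu=\ud\beta^i\wedge\nu=0$, that is, $\alpha^i$ and $\beta^i$ are closed on the leaves.

The other claims are pointwise. At a given point, choose a basis as in (\ref{normal}). Since $(\ud y)^{123}=\nu=b^{123}$, we have $\ud y=Pb$ with $P\in\mathrm{SL}(3,\rr)$. From (\ref{normal}) we see that $\omega\wedge\widehat b^{\,i}=\varphi\wedge b^i=a^i\wedge\nu$. So (\ref{cramer}) and (\ref{def}) give
\[\alpha=P^{-T}a,\qquad\beta=Pa\qquad\textrm{on }\cll.\]
Consequently $\sum\alpha^i\otimes\beta^i=\sum a^i\otimes a^i$ and $\alpha^{123}=\beta^{123}=a^{123}$, which is (\ref{pair}). As $a$ is orthonormal for $2g$, we have $*\alpha=P^{-T}\widehat a=\widehat\beta$ and $*\beta=P\widehat a=\widehat\alpha$. Finally $\sum\alpha^i\otimes\ud y^i=\sum a^i\otimes b^i$ and $\beta\circ K=-2Pb=-2\,\ud y$, which is (\ref{contract}).
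\end{proof}

\section{Geometry of $(M,\omega,\varphi)$}

In this section, we derive the geometry of the foliation from Lemma \ref{key}. For vector fields $X,Y$ tangent to $\cll$ and an arbitrary vector field $Z$, Fei's connection $D$ and the Bott connection $\nabla^B$ are given by
\[D_XY=K[X,K^{-1}Y],\qquad\omega(\nabla^B_XY,Z)=X\omega(Y,Z)+\omega([X,Z],Y).\]

\begin{thm}[{\cite[Theorems 5.1 and 5.3]{fei2025}}]\label{structure}
On every leaf, with its canonical metric $g$ and orientation, $D$ and $\nabla^B$ are well-defined, flat and torsion-free connections that preserve $\vol_g$. They are dual to each other:
\begin{equation}\label{dual}
Xg(Y,Z)=g(\nabla^B_XY,Z)+g(Y,D_XZ)
\end{equation}
for $X,Y,Z$ tangent to the leaf. In any affine chart of either connection, $g$ is locally the Hessian of a convex function $h$ such that $\det[h_{ij}]$ is constant.
\end{thm}
\begin{proof}
If $X$ is tangent to $\cll$, then $Xy^i=0$, so $\ud y^i([X,Z])=X(\ud y^i(Z))$ for every vector field $Z$. By (\ref{contract}), the definitions of the two connections become
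\[\alpha^i(\nabla^B_XY)=X(\alpha^i(Y)),\qquad\beta^i(D_XY)=X(\beta^i(Y)).\]
Thus $\nabla^B$ is the connection for which $\alpha$ is parallel, and $D$ is the one for which $\beta$ is parallel. By (\ref{pair}), both preserve $\vol_g$, and (\ref{dual}) is the Leibniz rule for $2g(Y,Z)=\sum\alpha^i(Y)\beta^i(Z)$.

Since the coframes are closed, locally on the leaf $\alpha^i=\ud x^i$ and $\beta^i=\ud p^i$ for two coordinate systems $x$ and $p$. So $\nabla^B$ and $D$ are flat and torsion-free, with affine coordinates $x$ and $p$. In the coordinates $x$, the identities (\ref{pair}) read
\[2g_{ij}=\frac{\p p^i}{\p x^j},\qquad\det\left[\frac{\p p^i}{\p x^j}\right]=1.\]
As $g$ is symmetric, $\sum p^i\ud x^i$ is closed, hence locally equal to $2\,\ud h$ for a function $h$. Then $g_{ij}=h_{ij}$, so $h$ is convex, and $\det[h_{ij}]=1/8$. Exchanging $x$ and $p$ gives the same conclusion for $D$. An affine change of chart multiplies the determinant by a constant.
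\end{proof}

\begin{cor}
The Nijenhuis tensor of $K$ vanishes.
\end{cor}
\begin{proof}
Since $K^2=0$, its value on vector fields $Z,W$ is
\[K[KZ,W]+K[Z,KW]-[KZ,KW]=D_{KZ}KW-D_{KW}KZ-[KZ,KW],\]
which is the torsion of $D$.
\end{proof}

We say that $\cll$ is a \emph{torus fibration} if its leaves are the fibers $L_y$ of a smooth $T^3$-bundle $\pi:M\to B$.

\begin{thm}[Semi-flatness]\label{semiflat}
If $\cll$ is a torus fibration, then $g$ is flat on every fiber, and $D=\nabla^B$ is its Levi-Civita connection.
\end{thm}
\begin{proof}
The fibers are connected, so by Proposition \ref{foliation} the form $\nu$ is the pullback of a volume form on $B$. We may thus take the $y^i$ to be coordinates on $B$, and then $\alpha$ and $\beta$ are defined on whole fibers. They are closed, and they are coclosed by (\ref{star}).

An exact coclosed form on a closed manifold is zero, by integration by parts. Hence the space $\clh^1(L_y)$ of harmonic 1-forms injects into $H^1(T^3,\rr)=\rr^3$, and both $\alpha$ and $\beta$ are bases of it. So $\beta^i=\sum_jH_{ij}\alpha^j$ with $H_{ij}$ constant on $L_y$. It follows that $D=\nabla^B$ and that $2g=\sum H_{ij}\,\ud x^i\otimes\ud x^j$ has constant coefficients.
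\end{proof}

This completes the proof of the main results. We next consider leaves that need not be fibers. The argument for the following theorem is Calabi's classical computation \cite{calabi1958}, which we include in full. For the general theory of compact Hessian manifolds, see Cheng-Yau \cite{cheng1982} and Shima \cite{shima2007}.

\begin{thm}\label{compact}
Every leaf has nonnegative Ricci curvature. A compact leaf is flat, and $D=\nabla^B$ is its Levi-Civita connection.
\end{thm}
\begin{proof}
Write $D=\nabla+C$ and $\nabla^B=\nabla-C$. By Theorem \ref{structure}, $\nabla$ is the Levi-Civita connection, and $g(C_XY,Z)$ is totally symmetric and trace-free. The flatness of $\nabla\pm C$ says that
\[R(X,Y)=-[C_X,C_Y],\qquad(\nabla_XC)_Y=(\nabla_YC)_X,\]
where $R$ is the curvature of $\nabla$. Tracing the first equation gives $\ric(X,Y)=\tr(C_XC_Y)$, so $\ric(X,X)=|C_X|^2\geq0$.

By the second equation, $\nabla C$ is totally symmetric, and hence trace-free in every pair of indices. In an orthonormal frame $E_i$, with $R_{ij}=R(E_i,E_j)$, we obtain
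\[(\Delta C)_j=\sum_i(\nabla^2_{ii}C)_j=\sum_i(\nabla^2_{ij}C-\nabla^2_{ji}C)_i=\sum_i[R_{ij},C_i]+C_{\ric(E_j)}.\]
Pairing with $C_j$ and summing over $j$ gives
\[\langle\Delta C,C\rangle=\sum_{i,j}\tr\big(R_{ij}[C_i,C_j]\big)+|\ric|^2=\sum_{i,j}|R_{ij}|^2+|\ric|^2.\]
On a compact leaf the left side integrates to $-\int|\nabla C|^2\leq0$. So $R=0$ and $\ric=0$, and therefore $C=0$.
\end{proof}

Finally we consider the base of a torus fibration, using the construction of \cite{hitchin1997} as adapted in \cite{fei2025}. Let $\clv(y)$ be the volume of $L_y$. For $W\in T_yB$ with a lift $\tilde W$ along $L_y$, put
\[l(W)=\iota_{\tilde W}\omega\big|_{L_y},\qquad g_B(W,W)=\int_{L_y}|l(W)|^2\,\vol_g.\]
In a local trivialization of $\pi$, choose circles $A_1,A_2,A_3$ that form a basis of $H_1(T^3,\zz)$, and define 1-forms on the base by $\xi_i(W)=\int_{A_i}l(W)$.

\begin{thm}\label{base}
Suppose that $\cll$ is a torus fibration.
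\begin{enumerate}
\item The map $l$ is an isomorphism $T_yB\to\clh^1(L_y)$, and $q=\pi^*(\clv^{-1}g_B)$.
\item Locally $\xi_i=\ud u_i$, and the \emph{action coordinates} $u_i$ define an affine structure on $B$. They are harmonic functions for the metric $\clv^{-1}g_B$.
\item In action coordinates, $\det g_B=\clv$. In particular, $\det g_B$ is constant if and only if all fibers have equal volume.
\end{enumerate}
\end{thm}
\begin{proof}
By (\ref{contract}), $l(\p/\p y^i)=-\alpha^i$. By Theorem \ref{semiflat} and its proof, these forms are parallel and form a basis of $\clh^1(L_y)$. In particular $|l(W)|^2$ is constant on $L_y$. Pointwise $l(W)=-\sum b^i(\tilde W)a^i$, so this constant equals $q(\tilde W,\tilde W)$ by (\ref{metrics}). This proves the first part.

For $X\in\cll$ we have $\iota_X\omega=\sum a^i(X)b^i$ and $\iota_X\varphi=\sum a^i(X)\widehat b^{\,i}$. Thus $\iota_X\varphi=\star\,\iota_X\omega$, where $\star$ is the Hodge star of $\frac12\clv^{-1}g_B$ with volume form $\nu$. Integration along the circles $A_i$ therefore sends the closed forms $\omega$ and $\varphi$ to $-\xi_i$ and $-\star\xi_i$, and so both of these are closed. The $\xi_i$ are independent by the first part. Their primitives $u_i$ change affinely under a change of the basis $A_i$ or of the constants of integration. This proves the second part.

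The parallel forms $\theta^i=l(\p/\p u_i)$ have periods $\delta_{ij}$, so $\int_{L_y}\theta^{123}=\pm1$. Their pointwise Gram matrix therefore has determinant $\clv^{-2}$, and $\det g_B=\clv^3\cdot\clv^{-2}=\clv$.
\end{proof}

\begin{rmk}
Theorem \ref{compact} is \cite[Theorem 5.4]{fei2025} without the word ``torus''. Theorem \ref{base} contains \cite[Proposition 5.8 and Theorem 5.11]{fei2025}, and it gives \cite[Theorem 5.10]{fei2025} whenever $g_B$ has local potentials. The harmonicity of the $u_i$ takes the place of the Hessian property asserted in \cite[Theorem 5.9]{fei2025}.
\end{rmk}

\section{Two Examples}

In this section, we show that both corrections are necessary. We start from the torus $T^6=\rr^6/\zz^6$ with $\omega=\sum\ud x^i\wedge\ud y^i$.

\begin{ex}[A compact leaf that is not a torus]
Let $\varphi=\sum\ud x^i\wedge\widehat{\ud y}^{\,i}$. The involution
\[\sigma(x,y)=(x^1+\tfrac12,\,-x^2,\,-x^3,\,y^1,\,-y^2,\,-y^3)\]
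acts freely and preserves $\omega$ and $\varphi$. So $\varphi$ descends to an $F$-harmonic form in $\clo_0^+$ on $T^6/\sigma$. The image of $\{y=0\}$ is a compact leaf $T^3/\sigma$. The $\sigma$-invariant part of $H^1(T^3,\rr)$ is spanned by $\ud x^1$, so this leaf has $b_1=1$ and is not a torus.
\end{ex}

\begin{ex}[A base metric that is not Hessian in action coordinates]\label{nonhessian}
Let $s=s(y^3)$ be a smooth nonconstant function of period $1$, and put
\[a=(e^{s}\ud x^1,\ e^{-s}\ud x^2,\ \ud x^3)^T,\qquad b=(e^{-s}\ud y^1,\ e^{s}\ud y^2,\ \ud y^3)^T.\]
Then $\omega=\sum a^i\wedge b^i$, and the form
\[\varphi=\sum a^i\wedge\widehat b^{\,i}=e^{2s}\ud x^1\wedge\ud y^2\wedge\ud y^3+e^{-2s}\ud x^2\wedge\ud y^3\wedge\ud y^1+\ud x^3\wedge\ud y^1\wedge\ud y^2\]
lies in $\clo_0^+$ and is closed. By Lemma \ref{linear}, $F=4\,\ud y^1\wedge\ud y^2\wedge\ud y^3$ is closed too. The foliation is the torus fibration $(x,y)\mapsto y$, with $\clv=2^{-3/2}$ and $u_i=-y^i$. By Theorem \ref{base} and (\ref{metrics}),
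\[g_B=\frac1{\sqrt2}\left(e^{-2s}\,\ud u_1^2+e^{2s}\,\ud u_2^2+\ud u_3^2\right).\]
A metric that is Hessian in the coordinates $u$ satisfies $\p(g_B)_{11}/\p u_3=\p(g_B)_{13}/\p u_1$. Here this fails wherever $s'\neq0$.
\end{ex}

\begin{rmk}
The proof of \cite[Theorem 5.9]{fei2025} takes the periods of $*\,l(W)$ over 2-cycles to define closed 1-forms on $B$. In Example \ref{nonhessian}, one of these forms is a constant multiple of $e^{-2s}\ud y^1$, which is not closed. In the special Lagrangian setting of \cite{hitchin1997}, closedness comes from a closed 3-form with a component of degree two along the fibers. Neither $\varphi$ nor $F$ has such a component. A similar weakening of the Hessian condition occurs in the non-K\"ahler mirror symmetry of Lau-Tseng-Yau \cite{lau2015}. We do not decide whether $g_B$ must be Hessian under the further hypothesis that $\varphi$ is a limit of Ricci-flat Calabi-Yau structures.
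\end{rmk}

\end{document}
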